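\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Cliques versus independent sets, one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-2em}
\begin{abstract}
How many $s$-cliques can a graph have if its density of independent $r$-sets is at least $p$? Huang, Linial, Naves, Peled and Sudakov showed that the answer is given asymptotically by a clique with isolated vertices or by the complement of such a graph. We give a short, self-contained proof by induction on the number of vertices. It treats all $r,s\ge 2$ together and yields an inequality with no error term.
\end{abstract}

\section{Introduction}\label{section_introduction}

For a $k$-vertex graph $H$, let $d(H;G)$ be the proportion of the $k$-subsets of $V(G)$ that induce a copy of $H$. Thus $d(K_s;G)$ is the density of $s$-cliques in $G$, and $d(\overline K_r;G)$ is the density of independent $r$-sets. Let $Q_{n,t}$ consist of a clique on $t$ vertices and $n-t$ isolated vertices, and let $\overline Q_{n,t}$ be its complement.

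The Kruskal--Katona theorem \cite{katona,kruskal} implies that, at a given edge density, $Q_{n,t}$ asymptotically maximizes the density of $s$-cliques. Huang, Linial, Naves, Peled and Sudakov \cite{hlnps} replaced the constraint on edges by a constraint on independent sets of any fixed size, and proved the following.

\begin{theorem}[\cite{hlnps}]\label{maintheorem}
Fix integers $r,s\ge2$ and $p\in[0,1]$. Define $q\in[0,1]$ by $q^r+rq^{r-1}(1-q)=p$, and put
\[
M_{r,s,p}:=\max\bigl\{(1-p^{1/r})^s+sp^{1/r}(1-p^{1/r})^{s-1},\ (1-q)^s\bigr\}.
\]
Every $n$-vertex graph $G$ with $d(\overline K_r;G)\ge p$ satisfies $d(K_s;G)\le M_{r,s,p}+o(1)$. The bound is attained, up to $o(1)$, by a graph of the form $Q_{n,t}$ or $\overline Q_{n,t}$.
\end{theorem}

The proof in \cite{hlnps} uses shifting to pass to threshold graphs, and writes the two densities as polynomials in arbitrarily many block sizes. Three separate perturbation arguments then eliminate all but two blocks. The cases $r=2$ and $s=2$ are referred to the Kruskal--Katona theorem. That paper also sketches a variational proof for $r=s$, a case in which Frankl, Kato, Katona and Tokushige \cite{fkkt} independently obtained similar results. Recently Balogh, Grzesik, Lidick\'y, Molla, Mubayi and Volec \cite{balogh} also used shifting and block elimination, to maximize $d(K_r;G)+d(\overline K_r;G)$ at a given edge density.

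The proof given here keeps the shifting step and dispenses with the optimization over blocks. Shifting provides a vertex whose neighbors form a clique and whose non-neighbors form an independent set. We delete it and compare the remaining graph, by induction, with one of the two extremal graphs, allowing the two parts of the latter to have real sizes. We then pay for the deleted vertex by dividing one new vertex between these two parts. A single elementary inequality shows that this is enough. The general plan of shifting followed by induction goes back to Frankl's proof \cite{frankl} of the Kruskal--Katona theorem, and the use of real sizes is in the spirit of Lov\'asz's form of that theorem \cite[Problem 13.31]{lovasz}. No result from these works is assumed.

Section~\ref{section_shifting} supplies the vertex to be deleted, and Section~\ref{section_main} contains the induction and the proof of Theorem~\ref{maintheorem}. A few remarks close the paper.

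\section{Shifting}\label{section_shifting}

From now on $r,s\ge2$ are fixed. Let $K(G)$ be $s!$ times the number of $s$-cliques in $G$, and let $I(G)$ be $r!$ times the number of independent $r$-sets. The next lemma is a standard consequence of shifting, also known as the Kelmans transformation; see Csikv\'ari \cite{csikvari} and \cite[Section 2]{hlnps}. We include its proof.

\begin{lemma}\label{lemma_vertex}
For every graph $G$ on $n\ge1$ vertices there is an $n$-vertex graph $H$ with $K(H)\ge K(G)$ and $I(H)\ge I(G)$ that has a vertex whose neighbors form a clique and whose non-neighbors form an independent set.
\end{lemma}

\begin{proof}
Among the graphs on $[n]$ satisfying the two inequalities, let $H$ minimize $\sum_{ij\in E(H)}(i+j)$. Given $i<j$, form $H'$ by replacing the edge $jw$ with $iw$ for every $w\ne i,j$ that is adjacent to $j$ but not to $i$. Let $S\subseteq[n]\setminus\{i,j\}$. The operation does not affect whether $S$ or $S\cup\{i,j\}$ is a clique. If one of $S\cup\{i\}$ and $S\cup\{j\}$ is a clique in $H$, then $S\cup\{i\}$ is a clique in $H'$, and if both are cliques in $H$, then both remain so. Hence $K(H')\ge K(H)$. The complement undergoes the same operation with $i$ and $j$ interchanged, so $I(H')\ge I(H)$ too. Minimality now forces $H'=H$. In other words, lowering an endpoint of an edge of $H$ gives an edge of $H$, provided the two endpoints stay distinct.

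Let $v$ be the largest vertex for which $\{1,\dots,v\}$ is a clique. If $\{v,\dots,n\}$ contained an edge, then lowering its endpoints would show that $v+1$ is adjacent to $v$, and hence to all of $1,\dots,v$, contrary to the choice of $v$. So $\{v,\dots,n\}$ is independent, and $v$ is the required vertex.
\end{proof}

\section{Main result}\label{section_main}

For $k\ge2$ and real $x,y\ge0$, put $F_k(x,y):=x^k+kx^{k-1}y$, and define two points of the plane by
\[
A(x,y):=\bigl(F_s(x,y),\,y^r\bigr),\qquad B(x,y):=\bigl(x^s,\,F_r(y,x)\bigr).
\]
To leading order, these are the values of $(K,I)$ for a clique of size $x$ and an independent set of size $y$ with, respectively, all edges or no edges between them. Let $\Gamma_n$ be the compact set of all points $A(x,y)$ and $B(x,y)$ with $x,y\ge0$ and $x+y=n$. One point \emph{dominates} another if it is at least as large in both coordinates. The induction will prove the following finite form of Theorem~\ref{maintheorem}.

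\begin{theorem}\label{theorem_finite}
For every graph $G$ on $n\ge1$ vertices, some point of $\Gamma_n$ dominates $(K(G),I(G))$.
\end{theorem}

We first check that it implies the asymptotic statement.

\begin{proof}[Proof of Theorem \ref{maintheorem}]
The function $g_k(z):=F_k(z,1-z)$ has derivative $k(k-1)z^{k-2}(1-z)$, so it is an increasing bijection of $[0,1]$. Thus
\[
M_{r,s,p}=\max\{g_s(1-p^{1/r}),\,(1-g_r^{-1}(p))^s\}
\]
is continuous in $p$. Suppose that $d(\overline K_r;G)\ge p$. Then $I(G)\ge p_nn^r$, where $p_n:=p\,n(n-1)\cdots(n-r+1)/n^r\to p$. Take the point given by Theorem~\ref{theorem_finite}, and write $y=zn$. If the point is $A(x,y)$, then $z^r\ge p_n$ and $K(G)\le g_s(1-z)n^s$. If it is $B(x,y)$, then $g_r(z)\ge p_n$ and $K(G)\le(1-z)^sn^s$. Either way $K(G)\le M_{r,s,p_n}n^s$, and so $d(K_s;G)\le M_{r,s,p}+o(1)$.

If $t/n\to z$, the pair $(d(K_s;\cdot),d(\overline K_r;\cdot))$ tends to $(g_s(1-z),z^r)$ for $\overline Q_{n,t}$, and to $((1-z)^s,g_r(z))$ for $Q_{n,n-t}$. In each family, take the least $t\in\{0,\dots,n\}$ for which $d(\overline K_r;\cdot)\ge p$. Then $t/n$ tends to $p^{1/r}$ and to $q$, respectively, which realizes both terms of $M_{r,s,p}$.
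\end{proof}

The induction step rests on the following inequality.

\begin{lemma}\label{lemma_ineq}
Let $0<x<a$ and $0\le b<y$ satisfy $x+y=a+b$, and suppose that
\[
a^s\le F_s(x,y)\qquad\text{and}\qquad F_r(b,a)\le y^r .
\]
Then every point $(X,Y)$ on the segment from $(x,y)$ to $(a,b)$ satisfies
\[
X^{s-1}\le x^{s-1}+(s-1)x^{s-2}y\,\bigl(1-(Y/y)^{r-1}\bigr).
\]
\end{lemma}

\begin{proof}
Along the segment the left side is convex and the right side is concave. They agree at $(x,y)$, so it suffices to treat $(X,Y)=(a,b)$. Let $m:=(x+a)/2$, and note that $(y-b)/2=a-m=m-x$.

The second hypothesis and the trapezoid bound for the convex function $t^{r-1}$ give
\[
ab^{r-1}\le\frac{y^r-b^r}{r}=\int_b^y t^{r-1}\,dt\le(m-x)\,y^{r-1}+(a-m)\,b^{r-1}.
\]
Hence $mb^{r-1}\le(m-x)y^{r-1}$, that is, $x/m\le1-(b/y)^{r-1}$.

Since $t^{s-2}$ is non-decreasing and $m$ is the midpoint of $[x,a]$, we have $\int_x^a(t-m)t^{s-2}\,dt\ge0$. With the first hypothesis, this gives
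\[
m\cdot\frac{a^{s-1}-x^{s-1}}{s-1}\le\frac{a^s-x^s}{s}\le x^{s-1}y .
\]
Therefore
\[
a^{s-1}-x^{s-1}\le(s-1)x^{s-2}y\cdot\frac xm\le(s-1)x^{s-2}y\,\bigl(1-(b/y)^{r-1}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_finite}]
We use induction on the number of vertices. A one-vertex graph has $K=I=0$, so let $G$ have $n+1\ge2$ vertices. By Lemma~\ref{lemma_vertex}, we may assume that $G$ has a vertex $v$ whose $X$ neighbors form a clique and whose $Y=n-X$ non-neighbors form an independent set. With $G':=G-v$, we have
\begin{equation}\label{eq_delete}
K(G)\le K(G')+sX^{s-1},\qquad I(G)\le I(G')+rY^{r-1}.
\end{equation}
The situation is symmetric: complementing $G$ and interchanging $r$ with $s$ interchanges $K$ with $I$, $X$ with $Y$, and the points of type $A$ with those of type $B$.

Suppose first that $K(G')\le X^s$. Then $K(G)\le(X+1)^s$ by \eqref{eq_delete}. An independent set has at most one vertex in the clique formed by $v$ and its neighbors, so $I(G)\le Y^r+r(X+1)Y^{r-1}$. Thus $B(X+1,Y)\in\Gamma_{n+1}$ dominates $(K(G),I(G))$. The case $I(G')\le Y^r$ is symmetric, so we may assume that
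\begin{equation}\label{eq_large}
X^s<K(G')\qquad\text{and}\qquad Y^r<I(G').
\end{equation}

By induction, some point of $\Gamma_n$ dominates $(K(G'),I(G'))$. Choose such a point with the largest sum of coordinates. By symmetry we may assume that it is $A(x,y)$. Put
\[
a:=F_s(x,y)^{1/s}\le x+y=n,\qquad b:=n-a .
\]
The point $B(a,b)\in\Gamma_n$ has the same first coordinate as $A(x,y)$, so our choice implies $F_r(b,a)\le y^r$. By \eqref{eq_large} we have $X<a$ and $Y<y$. Since $X+Y=x+y=a+b$, it follows that
\[
x<X<a\qquad\text{and}\qquad b<Y<y,
\]
and that $(X,Y)$ lies on the segment from $(x,y)$ to $(a,b)$. Also $x>0$, as $x=0$ would give $a=0$. So Lemma~\ref{lemma_ineq} applies.

We now divide the new vertex between the two parts. Let
\[
\theta:=(Y/y)^{r-1}\in[0,1],\qquad x':=x+1-\theta,\qquad y':=y+\theta .
\]
When its variables are increased from non-negative values, a polynomial with non-negative coefficients grows by at least its first-order term. Hence, by \eqref{eq_delete},
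\[
(y')^r\ge y^r+ry^{r-1}\theta=y^r+rY^{r-1}\ge I(G).
\]
In the same way, using Lemma~\ref{lemma_ineq} and then \eqref{eq_delete},
\begin{align*}
F_s(x',y')&\ge F_s(x,y)+(1-\theta)\bigl(sx^{s-1}+s(s-1)x^{s-2}y\bigr)+\theta\,sx^{s-1}\\
&=F_s(x,y)+s\bigl(x^{s-1}+(s-1)x^{s-2}y\,(1-\theta)\bigr)\\
&\ge F_s(x,y)+sX^{s-1}\ \ge\ K(G).
\end{align*}
Thus $A(x',y')\in\Gamma_{n+1}$ dominates $(K(G),I(G))$, and the induction is complete.
\end{proof}

\section{Concluding remarks}\label{section_concluding}

Theorem~\ref{theorem_finite} also gives the max-min bound of \cite{fkkt,hlnps} directly. Let $r=s$, and let $\rho\in[0,1]$ solve $\rho^r=g_r(1-\rho)$. For every $z\in[0,1]$, one of $z^r$ and $g_r(1-z)$ is at most $\rho^r$. So every $n$-vertex graph has at most $\rho^rn^r/r!$ cliques of size $r$, or at most that many independent sets of size $r$.

Huang, Linial, Naves, Peled and Sudakov also give a separate stability theorem, which says that nearly extremal graphs are close to some $Q_{n,t}$ or $\overline Q_{n,t}$. That result is not reproved here. It would be interesting to know whether an induction of the present kind can also replace the block optimization in \cite{balogh}.

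\end{document}
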